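\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S^{n-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sharp $L^p$ constants in the Evans--Lewis inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Split the Laplacian on $\R^n$ into its radial and spherical parts, $\Delta=\Delta_r+\Delta_s$. Bez, Machihara and Ozawa found the best constants for bounding $\Delta_rf$ and $\Delta_sf$ by $\Delta f$ in $L^2$. We find the best constants in $L^p$ for all $n\ge3$ and $1<p\le n/2$: both equal Choi's martingale constant. More generally, we find the best constant for every real combination $\alpha\Delta_r+\beta\Delta_s$, every $1<p<\infty$ and an interval of power weights. These results and the exceptional three-dimensional constant $64/25$ are cases of a single estimate. For $p\le2$ and the same weights, we classify all even $p$-homogeneous integral inequalities between $\Delta_rf$ and $\Delta_sf$. We also prove a sharp weak-type inequality at $p=1$.
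\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $r=|x|$, $\theta=x/r$ and $\mathcal D=C_c^\infty(\R^n\setminus\{0\})$. Write
\[
\Delta=\Delta_r+\Delta_s,\qquad
\Delta_r=\partial_r^2+\frac{n-1}{r}\partial_r,\qquad
\Delta_s=r^{-2}\Delta_{\Sph}.
\]

\subsection{Known results}
Evans and Lewis \cite{EL} compared the $L^2$ norms of these operators in their work on the Rellich inequality. Bez, Machihara and Ozawa \cite[Theorems 3 and 4]{BMO} found the best constants: for $f\in\mathcal D$ and $n\ge3$,
\begin{equation}\label{BMO}
\|\Delta_rf\|_2^2\le\|\Delta f\|_2^2,\qquad
\|\Delta_sf\|_2^2\le\mathbf C_n\|\Delta f\|_2^2,
\end{equation}
where $\mathbf C_3=64/25$ and $\mathbf C_n=1$ for $n\ge4$. For $n=2$ neither inequality holds with any constant. Huang and Liu \cite{HL} improved the first inequality for $n=3$ to
\begin{equation}\label{HL}
\|\Delta_rf\|_2^2+\tfrac14\|\Delta_sf\|_2^2\le\|\Delta f\|_2^2,
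\end{equation}
and gave the family of inequalities interpolating between \eqref{HL} and the second inequality in \eqref{BMO}.

These proofs rest on orthogonality. For $p\ne2$, Calder\'on--Zygmund theory gives comparisons with unspecified constants; see \cite{MSS} for the weighted theory. To our knowledge, the best constants have not been determined for any $p\neq2$.

\subsection{New results}
For $1<p<\infty$ let $p^*=\max\{p,p/(p-1)\}$. For $\alpha,\beta\in\R$, let $C_p(\alpha,\beta)$ be the least $C$ such that
\[
\Big\|\sum_k v_kd_k\Big\|_p\le C\Big\|\sum_k d_k\Big\|_p
\]
for all finite real martingale difference sequences $(d_k)$ and all numbers $v_k$ in the closed interval with endpoints $\alpha,\beta$. Our martingales live on finite probability spaces and have mean zero. This is the constant of Ba\~nuelos and Os\k{e}kowski; the restrictions just made do not change it (see \cite[Section 1]{BO}). We have
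\[
C_2(\alpha,\beta)=\max\{|\alpha|,|\beta|\},\qquad
C_p(1,-1)=p^*-1,\qquad C_p(0,1)=c_p .
\]
The second identity is Burkholder's theorem \cite{Bu}. The number $c_p$ is the constant determined by Choi \cite{Ch}. It satisfies $c_p\le p^*/2$, and $c_p=\frac p2+\frac12\log\frac{1+e^{-2}}2+O(1/p)$ as $p\to\infty$.

We parametrise power weights by $\gamma\in\R$:
\[
d\omega_{p,\gamma}=r^{p(\gamma+2)-n}\,dx,\qquad
\|g\|_{p,\gamma}=\|g\|_{L^p(\omega_{p,\gamma})}.
\]
Lebesgue measure corresponds to $\gamma=n/p-2$. Finally, put
\[
I=[0,n-2],\qquad K(t)=\frac{n-1}{(1-t)(n-1+t)}\quad(0\le t<1).
\]

\begin{theorem}\label{main}
Let $n\ge2$, $1<p<\infty$, $\alpha,\beta,\gamma\in\R$ and $\delta=\dist(\gamma,I)$. Let $N\in[0,\infty]$ be the best constant in
\[
\|\alpha\Delta_rf+\beta\Delta_sf\|_{p,\gamma}\le N\|\Delta f\|_{p,\gamma},\qquad f\in\mathcal D.
\]
\begin{enumerate}
\item[(a)] If $\gamma\in I$, then $N=C_p(\alpha,\beta)$.
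\item[(b)] If $p^*\delta<2$, then
\[
N\le C_p\big(\alpha,\ \alpha+K(p^*\delta/2)(\beta-\alpha)\big).
\]
Equality holds if $\delta=0$ or $p=2$.
\item[(c)] If $\delta<1$, then $N\ge\max\{C_p(\alpha,\beta),\,|\alpha+K(\delta)(\beta-\alpha)|\}$. If $\delta=1$ and $\alpha\ne\beta$, then $N=\infty$.
\end{enumerate}
\end{theorem}

For Lebesgue measure, $\delta=\max\{2-n/p,0\}$. Part (a) therefore gives the following.

\begin{corollary}\label{unweighted}
Let $n\ge3$ and $1<p\le n/2$. For all $f\in\mathcal D$,
\begin{gather*}
\|\Delta_rf\|_p\le c_p\|\Delta f\|_p,\qquad
\|\Delta_sf\|_p\le c_p\|\Delta f\|_p,\\
\|\Delta_rf-\Delta_sf\|_p\le(p^*-1)\|\Delta f\|_p .
\end{gather*}
All three constants are best possible in every such dimension.
\end{corollary}

The results \eqref{BMO} and \eqref{HL} are contained in the case $p=2$, $\gamma=n/2-2$ of Theorem \ref{main}. Indeed, $\delta=0$ for $n\ge4$ and $\delta=1$ for $n=2$, while for $n=3$ we have $\delta=1/2$ and $K(1/2)=8/5$. The choices $(\alpha,\beta)=(1,0)$ and $(0,1)$ give \eqref{BMO}, its sharpness, and its failure for $n=2$. For $n=3$, the choice $(1,-1/4)$ gives $\|\Delta_rf-\frac14\Delta_sf\|_2\le\|\Delta f\|_2$, which becomes \eqref{HL} on expanding the squares.

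When $\delta>0$ and $p\ne2$ we do not determine the best constant. For example, for $n=3$ and $3/2\le p\le2$, Theorem \ref{main} gives
\[
\max\Big\{c_p,\frac{2p^2}{(3-p)(4p-3)}\Big\}
\le\sup_{0\ne f\in\mathcal D}\frac{\|\Delta_sf\|_p}{\|\Delta f\|_p}
\le\frac{8(p-1)^2}{6p-7}\,c_p .
\]
The two bounds agree at both ends of this interval.

For $p\le2$ we can also treat nonlinear expressions. Given $p$, an \emph{integrand} is a continuous function $\Phi:\R^2\to\R$ with $\Phi(tz)=|t|^p\Phi(z)$ for all $t\in\R$. Let $Q=[0,\infty)^2$. Let $\mathcal M$ be the class of random vectors $Z=\sum_kd_ke_k$, where $(d_k)$ is a martingale difference sequence as above and the vectors $e_k\in Q$ are not random. Call $\Phi$ \emph{admissible} if $\E\Phi(Z)\ge0$ for all $Z\in\mathcal M$. Normalising $e_k=(1-s_k,s_k)$ with $0\le s_k\le1$, we see that for $C\ge0$,
\begin{equation}\label{adm}
C^p|a+b|^p-|\alpha a+\beta b|^p\ \text{ is admissible}
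\iff C\ge C_p(\alpha,\beta).
\end{equation}

For $(a,b)\in\R^2$ write $m=\max\{|a|,|b|\}$. Then $ab=m(|a+b|-m)$. For $1<p\le2$ define $W_p(0,0)=0$ and
\begin{equation}\label{W}
W_p(a,b)=m^{p-1}\big(p|a+b|-2(p-1)m\big)=(2-p)m^p+p\,m^{p-2}ab .
\end{equation}
Up to a constant factor, this is Burkholder's function in the variables $a+b$ and $a-b$.

\begin{theorem}\label{class}
Let $n\ge2$, $1<p\le2$ and $\gamma\in I$. For an integrand $\Phi$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\int\Phi(\Delta_rf,\Delta_sf)\,d\omega_{p,\gamma}\ge0$ for all real $f\in\mathcal D$.
\item[(ii)] $\Phi$ is admissible.
\item[(iii)] There are $\lambda,\nu\ge0$ such that $\Phi(a,b)\ge W_p(\lambda a,\nu b)$ for all $a,b\in\R$.
\end{enumerate}
The range of weights is optimal: for every $\gamma\notin I$, there is an integrand satisfying \textup{(iii)} but not \textup{(i)}.
\end{theorem}

In particular, both parts of the Laplacian can be controlled at once with an elementary sharp constant. There is also an endpoint estimate.

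\begin{theorem}\label{max}
Let $f\in\mathcal D$ be real, and put $m_f=\max\{|\Delta_rf|,|\Delta_sf|\}$.
\begin{enumerate}
\item[(a)] If $1<p\le2$ and $\gamma\in I$, then
$\|m_f\|_{p,\gamma}\le\frac{p}{2(p-1)}\|\Delta f\|_{p,\gamma}$.
\item[(b)] If $n\ge4$, then $\tau\,|\{m_f>\tau\}|\le\|\Delta f\|_1$ for all $\tau>0$.
\end{enumerate}
Both constants are best possible.
\end{theorem}

\subsection{Method and credit}
Put $V(\gamma)=\gamma(n-2-\gamma)$. If $f=r^{-\gamma}u(t,\theta)$ with $t=\log r$, then
\begin{equation}\label{cyl}
r^{\gamma+2}\Delta_rf=u_{tt}+(n-2-2\gamma)u_t-V(\gamma)u,\qquad
r^{\gamma+2}\Delta_sf=\Delta_{\Sph}u,
\end{equation}
and $d\omega_{p,\gamma}=r^{p(\gamma+2)}\,dt\,d\theta$.

For the Cartesian splitting of $\Delta$, the analogue of Theorem \ref{main}(a) is known \cite{GMS,BO}. The upper bound there comes from a martingale representation which uses the symmetry of the heat semigroup. The drift term in \eqref{cyl} destroys that symmetry unless $\gamma=(n-2)/2$.

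We use an obstacle decomposition instead. It goes back to Brezis and Strauss \cite{BS}, and it was applied to Riesz transforms by Ouyang, Spector and Stockdale \cite{OSS}. Its use for Burkholder-type integrals belongs to the recent solution of Iwaniec's conjecture \cite{A}; see also \cite{BSD}, and \cite{G} for the case of symmetric matrices. The representation \eqref{mellin} below is that of Baernstein and Montgomery-Smith \cite{BM}. The envelope in Section 3 is Burkholder's construction, and the transference in Section 4 follows \cite{Bo,GMS}.

We add two ingredients. First, we use an obstacle of variable height. This couples an $L^1$ estimate and an $L^2$ estimate with different weights, and produces the factor $K(p^*\delta/2)$. Second, we show that every admissible integrand dominates a single rescaled copy of $W_p$ (Lemma \ref{dom}). Solving the obstacle problem for a correspondingly rescaled operator $c_1\Delta_r+c_2\Delta_s$ then gives all the non-symmetric constants, including Choi's.

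Apart from the quoted facts about $C_p$, the proofs use only standard results on Sobolev spaces and elliptic regularity.

\section{An integral inequality for $W_p$}

In Sections 2--4 all functions are real. Fix an annulus $D=\{1/R<r<R\}$, and let $X=H^2(D)\cap H^1_0(D)$. All power weights are smooth and positive on $\overline D$. For $\kappa\ge1$ put
\[
A_\kappa=\Delta_r+(1-\kappa^{-1})\Delta_s,\qquad B_\kappa=\kappa^{-1}\Delta_s ,
\]
so that $A_\kappa+B_\kappa=\Delta$. The first lemma is a weighted form of the computation in \cite{EL,BMO,HL}.

\begin{lemma}\label{L2}
Let $\eta\in\R$ satisfy $d:=\dist(\eta,I)<1$, and let $\kappa=K(d)$. Then
\[
\int_D A_\kappa v\,B_\kappa v\,d\omega_{2,\eta}\ge0\qquad\text{for all }v\in X.
\]
\end{lemma}

\begin{proof}
Let $\sigma=1-\kappa^{-1}=d(n-2+d)/(n-1)$. If $\eta\in I$, then $V(\eta)\ge0$. Otherwise $V(\eta)=-d(n-2+d)$. In both cases $V(\eta)+\sigma(n-1)\ge0$.

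Write $v=r^{-\eta}\sum_ju_j(t)Y_j(\theta)$, where $(Y_j)$ is a real orthonormal basis of spherical harmonics with $-\Delta_{\Sph}Y_j=\mu_jY_j$. Each $\mu_j$ is either $0$ or at least $n-1$. Each $u_j$ belongs to $H^2\cap H_0^1$ of the interval $(-\log R,\log R)$. By \eqref{cyl}, Parseval's identity and integration by parts,
\[
\kappa\int_DA_\kappa v\,B_\kappa v\,d\omega_{2,\eta}
=\sum_j\mu_j\int\Big((u_j')^2+\big(V(\eta)+\sigma\mu_j\big)u_j^2\Big)dt\ge0 .
\]
The drift term does not contribute, because $\int u_ju_j'\,dt=0$.
\end{proof}

\begin{lemma}[Obstacle decomposition]\label{obst}
Let $L=c_1\Delta_r+c_2\Delta_s$ with $c_1,c_2>0$, and let $\rho=r^{\zeta+2-n}$ with $\zeta\in I$. Let $F\in L^2(D)$, and let $H$ be positive and continuous on $\overline D$. Then there is $w\in X$ such that
\[
|F+Lw|\le H\quad\text{a.e. in }D,\qquad
\int_{\{w\ne0\}}(|F|-H)\,\rho\,dx\ge0 .
\]
\end{lemma}

\begin{proof}
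We have $L=\operatorname{div}(\mathbf M\nabla\,\cdot\,)$, where
$\mathbf M=c_1\,\theta\otimes\theta+c_2(\mathrm{Id}-\theta\otimes\theta)$
is smooth, symmetric and uniformly positive definite on $\overline D$. The functional
\[
w\mapsto\int_D\Big(\tfrac12\mathbf M\nabla w\cdot\nabla w+H|w|-Fw\Big)dx
\]
is convex, continuous and coercive on $H_0^1(D)$. Let $w$ be a minimiser, and put
\[
\ell(\varphi)=\int_D(F\varphi-\mathbf M\nabla w\cdot\nabla\varphi)\,dx,\qquad\varphi\in H_0^1(D).
\]
Comparing $w$ with $w+s\varphi$ and with $(1+s)w$ for small $s$ of either sign gives
\[
|\ell(\varphi)|\le\int_DH|\varphi|\,dx,\qquad \ell(w)=\int_DH|w|\,dx .
\]
By the first relation, $\ell(\varphi)=\int_D g\varphi\,dx$ for some $g$ with $|g|\le H$. By the second, $g=H\sgn w$ a.e. on $\{w\ne0\}$. Since $Lw=g-F\in L^2(D)$, elliptic regularity \cite[Theorem 8.12]{GT} gives $w\in X$. This proves the first assertion.

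For the second, note that $L\rho=-c_1V(\zeta)r^{-2}\rho\le0$. Let $\phi_\varepsilon(s)=\sqrt{s^2+\varepsilon^2}-\varepsilon$. Both $\phi_\varepsilon(w)$ and $\phi_\varepsilon'(w)$ belong to $H_0^1(D)$, so two integrations by parts give
\[
\int_D\rho\,\phi_\varepsilon'(w)Lw\,dx
=-\int_D\rho\,\phi_\varepsilon''(w)\,\mathbf M\nabla w\cdot\nabla w\,dx
+\int_D\phi_\varepsilon(w)L\rho\,dx\le0 .
\]
Letting $\varepsilon\to0$, we obtain $\int_{\{w\ne0\}}(H-F\sgn w)\rho\,dx\le0$. The second assertion follows.
\end{proof}

For $h>0$ and $m=\max\{|a|,|b|\}$, define
\[
S_h(a,b)=\begin{cases}ab,&m\le h,\\ h(|a+b|-h),&m>h.\end{cases}
\]
Put $y=|a+b|$ and $q(s)=s(y-s)$. Then $ab=q(m)$ and $S_h(a,b)=q(\min\{m,h\})$. Since $m\ge y/2$ and $q$ decreases on $[y/2,\infty)$, we have
\begin{align}
S_h(a,b)&\ge h(|a+b|-h)&&\text{for all }a,b,\label{S1}\\
S_h(a,b)&\ge ab&&\text{if }|a+b|\le2h.\label{S2}
\end{align}
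Moreover, for $1<p<2$,
\begin{equation}\label{mellin}
\begin{aligned}
\int_0^\infty S_h(a,b)\,h^{p-3}\,dh
&=\frac{y\,m^{p-1}}{p-1}-\frac{m^p}{p}+\frac{m^{p-1}(y-m)}{2-p}\\
&=\frac{W_p(a,b)}{p(p-1)(2-p)} .
\end{aligned}
\end{equation}
The same integral with $|S_h|$ in place of $S_h$ is at most a constant, depending on $p$, times $m^p$.

\begin{proposition}\label{trunc}
Let $\zeta\in I$, and let $\eta,\kappa$ be as in Lemma \ref{L2}. For $\tau>0$ put
\[
\rho_1=r^{\zeta+2-n},\qquad\rho_2=r^{2\eta+4-n},\qquad h=\tau\rho_1/\rho_2 .
\]
Then, for all $\lambda,\nu>0$ and $f\in X$,
\[
\int_DS_{h(x)}(\lambda A_\kappa f,\nu B_\kappa f)\,\rho_2\,dx\ge0 .
\]
\end{proposition}

\begin{proof}
The operator $L=\lambda A_\kappa+\nu B_\kappa$ has the form required in Lemma \ref{obst}. Apply that lemma with $F=Lf$, $H=2h$ and $\rho=\rho_1$. Let $v=f+w\in X$ and $\Omega=\{w\neq0\}$, and write
\[
(a,b)=(\lambda A_\kappa f,\nu B_\kappa f),\qquad
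(\tilde a,\tilde b)=(\lambda A_\kappa v,\nu B_\kappa v).
\]
Then $a+b=F$ and $|\tilde a+\tilde b|\le2h$. In particular, $\tilde a\tilde b\le h^2$.

The first and second derivatives of $w$ vanish a.e. on $\{w=0\}$, by two applications of \cite[Lemma 7.7]{GT}. Hence $(a,b)=(\tilde a,\tilde b)$ a.e. on $D\setminus\Omega$, and \eqref{S2} gives $S_h(a,b)\ge\tilde a\tilde b$ there. On $\Omega$, \eqref{S1} gives
\[
S_h(a,b)\ge h(|F|-h)\ge\tilde a\tilde b+h(|F|-2h).
\]
Since $h\rho_2=\tau\rho_1$, we conclude that
\[
\int_DS_h(a,b)\rho_2\,dx\ge\int_D\tilde a\tilde b\,\rho_2\,dx+\tau\int_\Omega(|F|-2h)\rho_1\,dx .
\]
The two terms on the right are nonnegative, by Lemmas \ref{L2} and \ref{obst} respectively.
\end{proof}

\begin{proposition}\label{burk}
Let $1<p\le2$ and $\delta=\dist(\gamma,I)$. Suppose that $p^*\delta<2$, and let $\kappa=K(p^*\delta/2)$. Then, for all $\lambda,\nu\ge0$ and $f\in X$,
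\[
\int_DW_p(\lambda A_\kappa f,\nu B_\kappa f)\,d\omega_{p,\gamma}\ge0 .
\]
\end{proposition}

\begin{proof}
Since $W_2(a,b)=2ab$, the case $p=2$ is Lemma \ref{L2}. Let $p<2$. By continuity we may assume that $\lambda,\nu>0$. Let $\zeta$ be the point of $I$ nearest to $\gamma$, and put
\[
\eta=\zeta+\frac{p}{2(p-1)}(\gamma-\zeta).
\]
Then $\dist(\eta,I)=p^*\delta/2$, and the weights in Proposition \ref{trunc} satisfy
\[
\rho_1^{2-p}\rho_2^{p-1}=r^{p(\gamma+2)-n}.
\]
Multiply the inequality of Proposition \ref{trunc} by $\tau^{p-3}$ and integrate over $\tau>0$. For fixed $x$, the substitution $h=\tau\rho_1/\rho_2$ turns $\rho_2\,\tau^{p-3}d\tau$ into $\rho_1^{2-p}\rho_2^{p-1}h^{p-3}dh$. The claim now follows from \eqref{mellin}. Fubini's theorem applies by the bound stated after \eqref{mellin}, since $A_\kappa f,B_\kappa f\in L^2(D)\subset L^p(D)$.
\end{proof}

\section{Admissible integrands dominate a rescaled $W_p$}

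\begin{lemma}\label{dom}
Let $1<p\le2$, and let $\Phi$ be an admissible integrand. Then there are $\lambda,\nu\ge0$ such that $\Phi(a,b)\ge W_p(\lambda a,\nu b)$ for all $a,b\in\R$.
\end{lemma}

\begin{proof}
\emph{Step 1: a separately convex minorant.} Define
\[
U(z)=\inf_{Z\in\mathcal M}\E\,\Phi(z+Z)\in[-\infty,\infty).
\]
Then $U\le\Phi$, $U(0)=0$, and $U(tz)=|t|^pU(z)$ for $t\ne0$. We claim that
\begin{equation}\label{conv}
U(z)\le sU(z_1)+(1-s)U(z_2)
\end{equation}
whenever $z=sz_1+(1-s)z_2$, $0<s<1$ and $z_1-z_2\in Q$.

Take $Z_1,Z_2\in\mathcal M$ and an event $E$ of probability $s$, realised independently on a product space. The vector
\[
Z=(\mathbf 1_E-s)(z_1-z_2)+\mathbf 1_EZ_1+\mathbf 1_{E^c}Z_2
\]
belongs to $\mathcal M$: reveal $E$ first, then the steps of $Z_1$, then those of $Z_2$. Also, $z+Z$ equals $z_1+Z_1$ on $E$ and $z_2+Z_2$ on $E^c$. Taking infima over $Z_1$ and $Z_2$ proves \eqref{conv}.

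With $z=0$ and $z_1=-z_2\in Q$, \eqref{conv} shows that $U\ge0$ on $Q\cup(-Q)$. With $z=(a,0)$ and $z_{1,2}=(a,\pm|b|)$, it then shows that $U$ is finite everywhere. By \eqref{conv} again, $U$ is convex in each variable separately.

\emph{Step 2: choice of the scaling.} Fix $\varepsilon>0$, and let $U_\varepsilon(a,b)=U(a,b)+\varepsilon|a+b|^p$. This function is also even, $p$-homogeneous and separately convex. The function $s\mapsto s^{-p/2}U_\varepsilon(1,s)$ is continuous on $(0,\infty)$, and it is bounded below by $\varepsilon(s^{1/2}+s^{-1/2})^p$. It therefore attains a positive minimum $2c$ at some point $s_0$.

Choose $\lambda,\nu>0$ with $\lambda/\nu=s_0$ and $(\lambda\nu)^{p/2}=c$. Put $G(a,b)=U_\varepsilon(a/\lambda,b/\nu)$. Then
\[
G(a,b)\ge2(ab)^{p/2}\quad(a,b>0),\qquad G(1,1)=2 .
\]

\emph{Step 3: two supporting lines.} The function $s\mapsto G(1,s)$ is convex on $\R$. It lies above $2s^{p/2}$ for $s>0$, with equality at $s=1$. Hence its left derivative at $1$ is at most $p$, and its right derivative is at least $p$. It follows that
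\[
G(1,s)\ge2+p(s-1)=2-p+ps\qquad\text{for all }s\in\R .
\]
By homogeneity and evenness, $G(a,b)\ge(2-p)|a|^p+p|a|^{p-2}ab$ whenever $a\ne0$. The same argument applied to $G(s,1)$ gives $G(a,b)\ge(2-p)|b|^p+p|b|^{p-2}ab$ whenever $b\ne0$. By \eqref{W}, $G\ge W_p$. Therefore
\[
\Phi(a,b)+\varepsilon|a+b|^p\ge W_p(\lambda a,\nu b)\qquad\text{on }\R^2 ,
\]
where $\lambda$ and $\nu$ depend on $\varepsilon$.

If $p<2$, evaluating at $(1,0)$ and $(0,1)$ shows that $\lambda$ and $\nu$ stay bounded as $\varepsilon\to0$. If $p=2$, we may replace both by $\sqrt{\lambda\nu}$, which stays bounded by evaluation at $(1,1)$. Passing to a convergent subsequence finishes the proof.
\end{proof}

\section{Necessary conditions}

\begin{lemma}\label{nec}
Let $1<p<\infty$ and $\gamma\in\R$. Suppose that an integrand $\Phi$ satisfies
\[
\int\Phi(\Delta_rf,\Delta_sf)\,d\omega_{p,\gamma}\ge0\qquad\text{for all real }f\in\mathcal D .
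\]
Then $\Phi(V(\gamma),n-1)\ge0$, and $\Phi$ is admissible.
\end{lemma}

\begin{proof}
\emph{Step 1: low frequencies.} Take $f=r^{-\gamma}\chi(\varepsilon\log r)\,\theta_1$, where $0\ne\chi\in C_c^\infty(\R)$. By \eqref{cyl},
\[
r^{\gamma+2}(\Delta_rf,\Delta_sf)=-\chi(\varepsilon t)\,\theta_1\,\big(V(\gamma),n-1\big)+O(\varepsilon)
\]
uniformly, and the left side vanishes unless $\varepsilon t\in\operatorname{supp}\chi$. Hence, as $\varepsilon\to0$,
\[
\varepsilon\int\Phi(\Delta_rf,\Delta_sf)\,d\omega_{p,\gamma}\longrightarrow
\Phi(V(\gamma),n-1)\int_\R|\chi|^p\int_{\Sph}|\theta_1|^p\,d\theta .
\]
This proves the first assertion.

\emph{Step 2: passage to the torus.} Let $g\in C_c^\infty(\R^n)$ and $x_0=(1,0,\dots,0)$. Take $f(x)=\varepsilon^2g((x-x_0)/\varepsilon)$. As $\varepsilon\to0$, the value of $(\Delta_rf,\Delta_sf)$ at $x_0+\varepsilon y$ converges, uniformly in $y$, to $(\partial_1^2g,\Delta g-\partial_1^2g)(y)$. Dividing the hypothesis by $\varepsilon^n$, we obtain
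\[
\int_{\R^n}\Phi(\partial_1^2g,\Delta g-\partial_1^2g)\,dy\ge0 .
\]
Now let $\T=\R/2\pi\mathbb Z$, with normalised measure, and let $\varphi\in C^\infty(\T^2)$. Take $g(y)=j^{-2}\chi(y)\varphi(jy_1,jy_2)$ with $0\ne\chi\in C_c^\infty(\R^n)$. Letting $j\to\infty$ and dividing by $\int|\chi|^p$ gives
\begin{equation}\label{torus}
\int_{\T^2}\Phi(\partial_1^2\varphi,\partial_2^2\varphi)\ge0 .
\end{equation}

\emph{Step 3: passage to martingales.} Let $Z=\sum_{k=1}^Jd_ke_k\in\mathcal M$. We can realise $(d_k)$ on $\T^J$ so that $d_k$ is a bounded function of $y_1,\dots,y_k$ with mean zero in $y_k$: use $y_k$ to select the atom of the $k$-th $\sigma$-algebra inside the current atom.

Since $\Phi$ is continuous and $|\Phi(z)|\le C|z|^p$, the map $Z\mapsto\E\Phi(Z)$ is continuous on $L^p$. We may therefore assume that each $d_k$ is a real trigonometric polynomial in $y_1,\dots,y_k$ with mean zero in $y_k$. We may also assume that $e_k=(\xi_{k,1}^2,\xi_{k,2}^2)$ with $\xi_k\in\mathbb Z^2\setminus\{0\}$. Indeed, positive multiples of such vectors are dense in $Q$, and scalars can be absorbed into $d_k$.

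Choose real trigonometric polynomials $P_k(y_1,\dots,y_k)$ with $\partial_{y_k}^2P_k=d_k$. For $x\in\T^2$ and $j\in\mathbb N$, put
\[
y^{(j)}(x)=(j\,\xi_1\cdot x,\ j^2\xi_2\cdot x,\ \dots,\ j^J\xi_J\cdot x),\qquad
\varphi_j=\sum_{k=1}^Jj^{-2k}P_k\circ y^{(j)} .
\]
By the chain rule, $(\partial_1^2\varphi_j,\partial_2^2\varphi_j)=Z\circ y^{(j)}+O(1/j)$ uniformly.

For each $l\in\mathbb Z^J\setminus\{0\}$, we have $\sum_kl_kj^k\xi_k\ne0$ for all large $j$. Thus $\int_{\T^2}\Psi\circ y^{(j)}\to\int_{\T^J}\Psi$ for every trigonometric polynomial $\Psi$, and hence for every continuous $\Psi$. Taking $\Psi=\Phi\circ Z$ and applying \eqref{torus} to $\varphi_j$, we get $\E\Phi(Z)\ge0$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to consider real $f$. For complex $f$, apply the real inequality to $\operatorname{Re}(e^{is}f)$, take $p$-th powers and integrate over $s\in[0,2\pi]$.

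\emph{Upper bound for $p\le2$.} Assume that $p^*\delta<2$, and put
\[
\kappa=K(p^*\delta/2),\qquad\beta'=\alpha+\kappa(\beta-\alpha),\qquad C=C_p(\alpha,\beta').
\]
The operator $T=\alpha\Delta_r+\beta\Delta_s$ equals $\alpha A_\kappa+\beta'B_\kappa$. By \eqref{adm} and Lemma \ref{dom}, there are $\lambda,\nu\ge0$ such that
\[
C^p|a+b|^p-|\alpha a+\beta'b|^p\ge W_p(\lambda a,\nu b)\qquad\text{on }\R^2.
\]
Substitute $(a,b)=(A_\kappa f,B_\kappa f)$ and apply Proposition \ref{burk}. This gives
\begin{equation}\label{annulus}
\|Tf\|_{L^p(D,\omega_{p,\gamma})}\le C\|\Delta f\|_{L^p(D,\omega_{p,\gamma})}\qquad\text{for all }f\in X .
\end{equation}
Every $f\in\mathcal D$ is supported in some annulus $D$, so $N\le C$.

\emph{Upper bound for $p>2$.} Define $\kappa,\beta',C,T$ in the same way. Let $p'=p/(p-1)$ and $\gamma'=n-2-\gamma$. Then $(p')^*=p^*$ and $\dist(\gamma',I)=\delta$. Also $C_{p'}(\alpha,\beta')=C_p(\alpha,\beta')$. To see this, note that the mean-zero restriction can be removed by multiplying all differences by an independent random sign. The transforms $\sum d_k\mapsto\sum v_kd_k$ then act on all functions on the probability space and are self-adjoint.

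Hence \eqref{annulus} holds for $(p',\gamma')$ with the same constant $C$. Since
\[
(\gamma+2-n/p)+(\gamma'+2-n/p')=2,
\]
the spaces $L^p(D,\omega_{p,\gamma})$ and $L^{p'}(D,\omega_{p',\gamma'})$ are isometrically dual under the pairing $\int_DFG\,r^2dx$.

Let $f,\psi\in C_c^\infty(D)$, and let $g\in X$ solve $\Delta g=\psi$. The function $g$ is smooth in $D$. The operator $\Delta_{\Sph}$ is symmetric and commutes with $\Delta$, and $f$ has compact support. Therefore $\int_D\Delta_{\Sph}f\,\Delta g\,dx=\int_D\Delta f\,\Delta_{\Sph}g\,dx$. Since $T=\alpha\Delta+(\beta-\alpha)r^{-2}\Delta_{\Sph}$, it follows that
\[
\Big|\int_DTf\,\psi\,r^2dx\Big|=\Big|\int_D\Delta f\,Tg\,r^2dx\Big|
\le C\|\Delta f\|_{p,\gamma}\|\psi\|_{p',\gamma'} .
\]
Taking the supremum over $\psi$ gives $N\le C$. This proves the inequality in (b).

\emph{Lower bounds.} Suppose that $N<\infty$. Apply Lemma \ref{nec} to the integrand $N^p|a+b|^p-|\alpha a+\beta b|^p$. By \eqref{adm},
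\[
N\ge C_p(\alpha,\beta)\ge\max\{|\alpha|,|\beta|\}.
\]
This proves (c) when $\delta=0$. The lemma also gives
\[
N\,|V(\gamma)+n-1|\ge\big|\alpha\big(V(\gamma)+n-1\big)+(\beta-\alpha)(n-1)\big| .
\]
If $\delta>0$, then $V(\gamma)+n-1=(1-\delta)(n-1+\delta)$, and the rest of (c) follows.

The upper and lower bounds agree when $\delta=0$, because $K(0)=1$. They agree when $p=2$, because $C_2(\alpha,\beta')=\max\{|\alpha|,|\beta'|\}$. This proves (a) and completes (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Lemma \ref{nec} shows that (i) implies (ii). Lemma \ref{dom} shows that (ii) implies (iii). Proposition \ref{burk}, with $\kappa=1$, shows that (iii) implies (i).

If $\gamma\notin I$, then $V(\gamma)<0$. The integrand $\Phi(a,b)=W_p\big(a/|V(\gamma)|,\,b/(n-1)\big)$ satisfies (iii), but
\[
\Phi(V(\gamma),n-1)=W_p(-1,1)=-2(p-1)<0 .
\]
By Lemma \ref{nec}, it does not satisfy (i).
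\end{proof}

\begin{proof}[Proof of Theorem \ref{max}]
(a) Proposition \ref{burk} with $\kappa=\lambda=\nu=1$ says that
\[
2(p-1)\int m_f^p\,d\omega_{p,\gamma}\le p\int m_f^{p-1}|\Delta f|\,d\omega_{p,\gamma}.
\]
H\"older's inequality gives the estimate.

Conversely, suppose that the estimate holds with a constant $C$. By Theorem \ref{class}, there are $\lambda,\nu\ge0$ such that
\[
C^p|a+b|^p-\max\{|a|,|b|\}^p\ge W_p(\lambda a,\nu b)\qquad\text{on }\R^2.
\]
When $ab\le0$, \eqref{W} shows that $W_p(a,b)\ge(2-p)|a|^p-p|a|^{p-1}|b|$, and likewise with $a$ and $b$ exchanged. Let $s=(2-p)/p\in[0,1)$. Adding the displayed inequality at $(1,-s)$ and at $(-s,1)$, we obtain
\[
2\big(C^p(1-s)^p-1\big)\ge(2-p)(\lambda^{p-1}-\nu^{p-1})(\lambda-\nu)\ge0 .
\]
Hence $C\ge1/(1-s)=p/(2(p-1))$.

(b) Apply Proposition \ref{trunc} with $\zeta=n-2$, $\eta=n/2-2\in I$ and $\lambda=\nu=1$. Then $\kappa=1$, $\rho_1=\rho_2=1$ and $h=\tau$. If $m\le\tau$, then $ab\le\tau|a+b|$. Therefore
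\[
S_\tau(a,b)\le\tau|a+b|-\tau^2\mathbf 1_{\{m>\tau\}}\qquad\text{on }\R^2,
\]
and integration gives the estimate.

For sharpness, take $f=j^{-2}\chi(r)\psi(jr)$. Here $\chi\in C_c^\infty(1,2)$ satisfies $0\le\chi\le1$, and $\psi$ is smooth and periodic with $|\psi''|\le1$. Then
\[
m_f=|\Delta f|=\chi(r)|\psi''(jr)|+O(1/j).
\]
We can arrange that $\chi=1$ and $|\psi''|=1$ outside sets of arbitrarily small relative measure. For $\tau<1$ close to $1$ and $j$ large, the ratio $\tau|\{m_f>\tau\}|/\|\Delta f\|_1$ is then arbitrarily close to $1$.
\end{proof}

\end{document}
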